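\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Kk}{{\mathbb K}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OSpec}{OSpec}
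\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\begin{document}

\title[Orlov Spectra of Simple Singularities]{Orlov Spectra of Simple Singularities and of Finite Calabi--Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the generation time of every object in a connected Calabi--Yau triangulated category with finitely many indecomposable objects over an algebraically closed field. It equals $\lfloor (h-2)/(h-h')\rfloor$, where $h$ is the Coxeter number of the Dynkin diagram of the category and $h'$ is the largest Coxeter number of a component of the subdiagram missed by the object. As an application we determine the Orlov spectrum of every simple hypersurface singularity in every dimension, extending the computation of Ballard, Favero and Katzarkov in type $A$. The spectrum is $\{\lfloor u/s\rfloor \mid s\geq 1\}$, where $u=\lfloor (n-1)/2\rfloor$ for $A_n$, $u=n-2$ for $D_n$, $u=1$ for $E_6$ and $u=2$ for $E_7$ and $E_8$. We also obtain the spectra of the stable categories of all representation-finite symmetric algebras and of all higher cluster categories of Dynkin type.
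\end{abstract}

\maketitle

\section{Introduction}

The \emph{generation time} $t(G)$ of an object $G$ in a triangulated category $\cT$ is the number of cones needed to build every object of $\cT$ from $G$, when sums, summands and shifts are not counted. R.~Rouquier \cite{rou} defined the dimension of $\cT$ as the smallest generation time, and D.~Orlov \cite{orl} proposed to study the whole set
\begin{align}\label{defspec}
\OSpec(\cT)=\left\{t(G)\mid G\in\cT,\ t(G)<\infty\right\}.
\end{align}
It is called the \emph{Orlov spectrum} of $\cT$, and its supremum is the \emph{ultimate dimension}.

Exact computations are rare, because they require control of all generators at once. M.~Ballard, D.~Favero and L.~Katzarkov \cite{bfk} proved that the singularity category $\Dsg(R)$ of an isolated hypersurface singularity has finite spectrum. They computed it for the singularities of type $A$ in dimension zero:
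\begin{align}\label{eqbfk}
\OSpec\Dsg\bigl(\Kk[x]/(x^{n})\bigr)=\left\{\left\lceil \frac{\lfloor n/2\rfloor}{s}\right\rceil-1 \;\middle|\; s\geq 1\right\}.
\end{align}
These sets have large gaps. For cyclic $p$-groups, the particular generator $\Kk$ had been treated earlier in \cite{ccm}. By Kn\"orrer periodicity, \eqref{eqbfk} covers type $A$ in all even dimensions. To our knowledge the spectra of the other simple singularities have not been determined.

\begin{problem}\label{problem}
Let $R$ be a simple hypersurface singularity of arbitrary type and dimension. What is the Orlov spectrum of $\Dsg(R)$?
\end{problem}

We solve this problem as a special case of a result on all Calabi--Yau categories of finite type. Throughout, $\Kk$ is an algebraically closed field. To each simply laced Dynkin diagram $\Delta$ we attach an integer $u(\Delta)$ and a set $\mathsf{O}(\Delta)$:
\begin{align}\label{defu}
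\begin{gathered}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\Delta & A_n & D_n & E_6 & E_7 & E_8\\ \hline
u(\Delta) & \lfloor (n-1)/2\rfloor & n-2 & 1 & 2 & 2
\end{array}\\[4pt]
\mathsf{O}(\Delta)=\left\{\lfloor u(\Delta)/s\rfloor \mid s=1,2,3,\ldots\right\}.
\end{gathered}
\end{align}

\begin{theorem}[Solution to Problem \ref{problem}]\label{thmsing}
Let $R$ be a simple hypersurface singularity of type $\Delta$ over an algebraically closed field of characteristic zero. Then
\begin{align*}
\OSpec\Dsg(R)=\mathsf{O}(\Delta).
\end{align*}
In particular, the spectrum does not depend on the dimension of $R$.
\end{theorem}

By a \emph{finite Calabi--Yau category} we mean a nonzero Hom-finite Krull--Schmidt $\Kk$-linear triangulated category which has finitely many indecomposable objects, whose Serre functor is a power of the shift, and whose Auslander--Reiten quiver is connected as a translation quiver. This quiver has the form $\Zz\Delta/\Pi$ for a simply laced Dynkin diagram $\Delta$, which is called the \emph{tree class} (see Theorem \ref{thmamiot}).

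\begin{theorem}\label{thmcy}
If $\cT$ is a finite Calabi--Yau category of tree class $\Delta$, then $\OSpec(\cT)=\mathsf{O}(\Delta)$.
\end{theorem}

Thus the spectrum depends neither on the group $\Pi$ nor on the Calabi--Yau dimension. The category is not assumed to be algebraic or standard, and the characteristic is arbitrary.

To state our tools, let $\cM$ be the mesh category of $\Zz\Delta$ and let $h=h(\Delta)$ be the Coxeter number. The \emph{type} of a vertex of $\Zz\Delta$ is the vertex of $\Delta$ indexing its $\tau$-orbit. The Serre functor of $\cM$ acts on types by an involution $\nu=\nu_\Delta$. For a set $J$ of vertices of $\Delta$, a morphism $f\colon x\to y$ of $\cM$ is a \emph{$J$-ghost} if $fa=0$ for every $a\colon c\to x$ with $c$ of type in $J$. The first tool gives the exact length of the shortest ghost starting at a given vertex.

\begin{customthm}{(A)}\label{thmghost}
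Let $J$ be stable under $\nu$ and let $x$ be a vertex of type $i$. If $i\in J$, then every $J$-ghost starting at $x$ is zero. If $i\notin J$, let $L$ be the connected component of $\Delta\setminus J$ containing $i$. Then:
\begin{enumerate}[label=\roman*)]
\item every nonzero $J$-ghost starting at $x$ has length at least $h-h(L)$;
\item there is a nonzero $J$-ghost $\gamma_x\colon x\to x^\circ$ of length $h-h(L)$, where $x^\circ$ has type $i^\circ=\nu(\nu_L(i))$.
\end{enumerate}
\end{customthm}

Nonzero morphisms of $\cM$ have length at most $h-2$, so Theorem \ref{thmghost} limits the number of ghosts in a nonzero composite. The second tool says that this limit is always attained. For an object $G$ of $\cT$, let $J(G)$ be the set of types whose $\tau$-orbits occur among the summands of the shifts of $G$ (Definition \ref{defJ}). Put
\begin{align*}
h_J=\max\left\{h(L)\mid L\text{ is a connected component of }\Delta\setminus J\right\},
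\end{align*}
with $h_J=1$ if $\Delta\setminus J$ is empty.

\begin{customthm}{(B)}\label{thmformula}
Let $\cT$ be a finite Calabi--Yau category of tree class $\Delta$, and let $G$ be a nonzero object. Then
\begin{align*}
t(G)=\left\lfloor \frac{h-2}{h-h_{J(G)}}\right\rfloor .
\end{align*}
\end{customthm}

The paper is organized as follows. In \ref{sectionprelim} we recall generation time, mesh categories and covering functors. Theorem \ref{thmghost} is proved in Section \ref{sectionghost}, where we also transfer ghosts between $\cM$ and $\cT$. Theorem \ref{thmformula} is proved in Section \ref{sectionformula}. In Section \ref{sectionspectrum} we deduce Theorems \ref{thmsing} and \ref{thmcy} and give the applications to symmetric algebras and cluster categories. Appendix \ref{sectionappendix} lists examples.

\subsection{Preliminaries on Ghosts and Mesh Categories}\label{sectionprelim}

We write $\Sigma$ for the shift and $D$ for the $\Kk$-dual. Morphisms are composed from right to left.

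\begin{definition}\cite{rou}, \cite{bfk}
Let $\langle G\rangle_1$ be the full subcategory of summands of finite direct sums of shifts of $G$. Let $\langle G\rangle_{m+1}$ consist of the summands of objects $Y$ for which there is a triangle
\begin{align}\label{eqtriangle}
C\longrightarrow Y\longrightarrow Z\longrightarrow\Sigma C,\qquad C\in\langle G\rangle_1,\quad Z\in\langle G\rangle_m .
\end{align}
The generation time is $t(G)=\min\{m\geq 0\mid \langle G\rangle_{m+1}=\cT\}$. A morphism $f$ of $\cT$ is a \emph{$G$-ghost} if $\Hom(C,f)=0$ for all $C\in\langle G\rangle_1$.
\end{definition}

The next lemma is a standard form of the ghost lemma and its converse, see \cite{chr}, \cite{os}, \cite{bfk}.

\begin{lemma}\label{lemmaghost}
Let $\cT$ be Hom-finite and Krull--Schmidt with finitely many indecomposable objects, let $X\in\cT$ and $m\geq 1$.
\begin{enumerate}[label=\roman*)]
\item If $X\in\langle G\rangle_{m+1}$, then every $G$-ghost starting at $X$ factors through an object of $\langle G\rangle_m$.
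\item If every composite of $m$ $G$-ghosts starting at $X$ is zero, then $X\in\langle G\rangle_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $X$ be a summand of $Y$ as in \eqref{eqtriangle}. If $f$ is a ghost starting at $X$, then its composite with the projection $Y\to X$ vanishes on $C$, hence factors through $Z$. Composing with the inclusion $X\to Y$ shows that $f$ factors through $Z$.

ii) Since $\langle G\rangle_1$ has finitely many indecomposables, every object has a right $\langle G\rangle_1$-approximation. Put $X_0=X$, and define triangles $C_j\to X_j\to X_{j+1}\to\Sigma C_j$ whose first maps are such approximations. Each map $X_j\to X_{j+1}$ is a ghost, so the composite $X\to X_m$ is zero. Hence $X$ is a summand of the fibre of this composite, which lies in $\langle G\rangle_m$ by the octahedral axiom.
\end{proof}

\begin{notation}
We number the vertices of Dynkin diagrams as in Bourbaki.
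\begin{itemize}
\item $A_n$ is the path $1,2,\ldots,n$. Here $h=n+1$ and $\nu(i)=n+1-i$.
\item $D_n$, $n\geq 4$, is the path $1,2,\ldots,n-1$ with $n$ joined to $n-2$. Here $h=2n-2$. The involution $\nu$ exchanges $n-1$ and $n$ if $n$ is odd, and is trivial if $n$ is even. We put $D_3=A_3$.
\item $E_n$ is the path $1,3,4,\ldots,n$ with $2$ joined to $4$. For $n=6,7,8$ we have $h=12,18,30$. The involution $\nu$ is the nontrivial symmetry for $E_6$ and is trivial for $E_7$, $E_8$.
\end{itemize}
The graph distance in $\Delta$ is denoted by $\dist$. A proper connected subdiagram $L$ of $\Delta$ satisfies $2\leq h(L)<h$.
\end{notation}

\begin{remark}\label{remarkmesh}
The mesh category $\cM$ is equivalent to the category of indecomposable objects in the bounded derived category of a quiver of type $\Delta$. We use the following standard facts, see \cite{gab}, \cite{hap}.
\begin{enumerate}[label=\arabic*.]
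\item\label{mesh1} There is a function $\deg$ on the vertices of $\Zz\Delta$ which increases by one along each arrow. Every path from $x$ to $y$ has length $\deg y-\deg x$, and we call this number the \emph{length} of a morphism $x\to y$. A path projects to a walk of the same length in $\Delta$.
\item\label{mesh2} The category $\cM$ has a Serre functor $S$. Thus there are linear forms $\eta_x$ on $\cM(x,Sx)$ such that $(f,b)\mapsto\eta_x(bf)$ is a perfect pairing of $\cM(x,y)$ and $\cM(y,Sx)$, and
\begin{align}\label{eqserre}
\eta_c(wa)=\eta_x(S(a)w)\qquad\text{for }a\colon c\to x,\ w\colon x\to Sc .
\end{align}
If $x$ has type $i$, then $Sx$ has type $\nu(i)$, and $\deg Sx-\deg x=h-2$. In particular a nonzero morphism has length at most $h-2$.
\item\label{mesh3} Fix $x$ of type $i$. Let $v_e=\sum_y\dim\cM(x,y)\,[\text{type of }y]$, where $y$ runs over the vertices with $\deg y-\deg x=e$. If $\mathsf A$ is the adjacency matrix of $\Delta$, then $v_{-1}=0$, $v_0=[i]$ and $v_{e+1}=\mathsf A v_e-v_{e-1}$ for $0\leq e<h-2$. Since $v_e$ is obtained from $[i]$ by a polynomial in the symmetric matrix $\mathsf A$, the dimension of the morphisms of length $e$ from type $i$ to type $j$ is symmetric in $i$ and $j$.
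\item\label{mesh4} Let $[J]$ be the ideal spanned by the morphisms factoring through a vertex of type in $J$. The presentation by arrows and mesh relations shows that $\cM/[J]$ is the disjoint union of the mesh categories of $\Zz L$, where $L$ runs over the components of $\Delta\setminus J$.
\end{enumerate}
\end{remark}

The link between $\cT$ and $\cM$ is the triangulated version of Riedtmann's covering theorem \cite{rie}.

\begin{theorem}[{\cite{xz}, \cite{ami}}]\label{thmamiot}
Let $\cT$ be a Hom-finite Krull--Schmidt $\Kk$-linear triangulated category with finitely many indecomposables. Then $\cT$ has a Serre functor $\Ss$ and Auslander--Reiten translation $\tau=\Ss\Sigma^{-1}$. If its Auslander--Reiten quiver is connected, it is isomorphic to $\Zz\Delta/\Pi$, where $\Delta$ is a simply laced Dynkin diagram and $\Pi$ is a group of automorphisms of $\Zz\Delta$ acting freely on the vertices. Moreover, there is a $\Kk$-linear functor $F\colon\cM\to\ind\cT$ which induces the projection $\Zz\Delta\to\Zz\Delta/\Pi$ on vertices, sends arrows to irreducible morphisms, and gives bijections
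\begin{align}\label{eqcover}
\bigoplus_{z\in\Pi y}\cM(x,z)\longrightarrow\Hom(Fx,Fy)
\end{align}
for all vertices $x,y$.
\end{theorem}

From now on $\cT$ is a finite Calabi--Yau category, and $F$ is as in Theorem \ref{thmamiot}. If $\Delta=A_1$, then all indecomposables are shifts of one another and Theorems \ref{thmcy} and \ref{thmformula} are clear. So we assume $\Delta\neq A_1$. The group $\Pi$ permutes the $\tau$-orbits of $\Zz\Delta$, so it acts on $\Delta$ by diagram automorphisms.

\begin{definition}\label{defJ}
The functors $\Ss$ and $\tau$ are powers of $\Sigma$, so each $\langle G\rangle_m$ is stable under them. Hence whether $Fx$ lies in $\langle G\rangle_m$ depends only on the type of $x$. We write $J_m(G)$ for the set of types for which it does, and we put $J(G)=J_1(G)$. Each $J_m(G)$ is stable under $\Pi$.
\end{definition}

\section{Proof of Theorem \ref{thmghost}}\label{sectionghost}

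\subsection{Ghosts in the Mesh Category}

Let $\mathfrak g_J(x,y)$ be the space of $J$-ghosts from $x$ to $y$. Serre duality identifies it with the dual of a morphism space for the smaller diagram $\Delta\setminus J$.

\begin{lemma}\label{lemmadual}
If $J$ is stable under $\nu$, then $\mathfrak g_J(x,y)\cong D\bigl((\cM/[J])(y,Sx)\bigr)$.
\end{lemma}

\begin{proof}
Let $f\colon x\to y$. Since the Serre pairing is perfect, $f$ is a $J$-ghost if and only if $\eta_c(bfa)=0$ for all $c$ of type in $J$ and all $a\colon c\to x$, $b\colon y\to Sc$. By \eqref{eqserre} we have
\begin{align*}
\eta_c(bfa)=\eta_x(S(a)\,b\,f).
\end{align*}
The vertices $Sc$ are exactly those of type in $\nu(J)=J$, and $S$ is fully faithful. So the morphisms $S(a)b$ span $[J](y,Sx)$. Therefore $\mathfrak g_J(x,y)$ is the orthogonal complement of $[J](y,Sx)$ under the Serre pairing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmghost}]
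If $i\in J$, we can take $a$ to be the identity of $x$ in the definition of a ghost. Let $i\notin J$. The vertex $Sx$ lies in $\Zz L'$, where $L'=\nu(L)$ is a component of $\Delta\setminus J$ isomorphic to $L$.

Suppose that $\mathfrak g_J(x,y)\neq 0$. By Lemma \ref{lemmadual} and Remark \ref{remarkmesh}, there is a nonzero morphism $y\to Sx$ in the mesh category of $\Zz L'$. Hence $\deg Sx-\deg y\leq h(L)-2$, and
\begin{align*}
\deg y-\deg x\geq (h-2)-(h(L)-2)=h-h(L).
\end{align*}
This proves i).

Let $S_{L'}$ be the Serre functor of the mesh category of $\Zz L'$, and put $x^\circ=S_{L'}^{-1}Sx$. In that category there is a nonzero morphism $x^\circ\to Sx$, and it has length $h(L)-2$. By Lemma \ref{lemmadual} there is a nonzero ghost $\gamma_x\colon x\to x^\circ$, whose length is $h-h(L)$. The type of $x^\circ$ is $\nu_{L'}(\nu(i))=\nu(\nu_L(i))$. This proves ii).
\end{proof}

\subsection{Covering of Ghosts}

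We first record two consequences of \eqref{eqcover}. Note that \eqref{eqcover} makes $F$ faithful.

\begin{lemma}\label{lemmacover}
For all vertices $c$ and $x$ the following hold.
\begin{enumerate}[label=\roman*)]
\item $F$ induces a bijection $\bigoplus_{c'\in\Pi c}\cM(c',x)\to\Hom(Fc,Fx)$.
\item $F(Sx)\cong\Ss Fx$. Consequently $J(G)$ is stable under $\nu$ for every $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $g\in\Pi$ we have $\dim\cM(gc,x)=\dim\cM(c,g^{-1}x)$. As $\Pi$ acts freely, \eqref{eqcover} shows that the two sides have the same dimension. It remains to prove injectivity.

Let $(a_{c'})$ be a nonzero element of the left hand side. Choose $c_0$ of maximal degree with $a_{c_0}\neq 0$, and choose $b\colon x\to Sc_0$ with $ba_{c_0}\neq 0$. If $c'\neq c_0$ and $a_{c'}\neq 0$, then $\deg c'\leq\deg c_0$. This gives $\cM(c',Sc_0)\cong D\cM(c_0,c')=0$. Therefore
\begin{align*}
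F(b)\sum_{c'}F(a_{c'})=F(ba_{c_0})\neq 0 .
\end{align*}

ii) Let $\omega\colon x\to Sx$ be nonzero, so that $F(\omega)\neq 0$. By Serre duality in $\cT$, there is $\beta\colon F(Sx)\to\Ss Fx$ with $\beta F(\omega)\neq 0$. By \eqref{eqcover}, a non-isomorphism from $F(Sx)$ to an indecomposable object is a sum of images of morphisms of positive length starting at $Sx$. Their composites with $\omega$ have length greater than $h-2$, so they vanish. Hence $\beta$ is an isomorphism. The last claim follows because $\langle G\rangle_1$ is stable under $\Ss$.
\end{proof}

\begin{proposition}\label{proptransfer}
Let $G\in\cT$ and $J=J(G)$.
\begin{enumerate}[label=\roman*)]
\item Write a morphism $\varphi\colon Fx\to Fy$ as $\varphi=\sum_{z\in\Pi y}F(f_z)$ with $f_z\colon x\to z$. Then $\varphi$ is a $G$-ghost if and only if every $f_z$ is a $J$-ghost.
\item Let $f\colon x\to y$. If $F(f)$ factors through an object of $\langle G\rangle_m$, then $f\in[J_m(G)]$.
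\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $\varphi$ be a ghost, and let $a\colon c\to x$ with $c$ of type in $J$. Then
\begin{align*}
0=\varphi F(a)=\sum_z F(f_za),
\end{align*}
so every $f_za$ is zero by \eqref{eqcover}. Conversely, let every $f_z$ be a $J$-ghost. An indecomposable object of $\langle G\rangle_1$ has the form $Fc$, and all vertices of $\Pi c$ have type in $J$. By Lemma \ref{lemmacover}, a morphism $Fc\to Fx$ is a sum of morphisms $F(a)$ with $a\colon c'\to x$ and $c'\in\Pi c$. Each of them is annihilated by $\varphi$.

ii) The morphism $F(f)$ is a sum of composites $Fx\to C\to Fy$ with $C$ indecomposable in $\langle G\rangle_m$. By \eqref{eqcover}, the first factor is a sum of morphisms $F(a)$ with $a\colon x\to c$ and $Fc=C$. For each such $c$, we apply \eqref{eqcover} at $c$ to the second factor. This writes $F(f)$ as a sum of terms $F(ba)$, where $a\colon x\to c$, $b\colon c\to z$, $z\in\Pi y$, and $c$ has type in $J_m(G)$. By the injectivity of \eqref{eqcover}, $f$ is the sum of the morphisms $ba$ with $z=y$.
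\end{proof}

\section{Proof of Theorem \ref{thmformula}}\label{sectionformula}

Fix a nonzero object $G$ and write
\begin{align*}
J=J(G),\qquad J_m=J_m(G),\qquad T=\left\lfloor\frac{h-2}{h-h_J}\right\rfloor .
\end{align*}
The set $J$ is nonempty and, by Lemma \ref{lemmacover}, stable under $\nu$. If $J$ contains all vertices, then $t(G)=0=T$. So we assume that $J$ is a proper subset. Then $2\leq h_J<h$, and $T\geq 1$.

\subsection{The Upper Bound}

\begin{proposition}\label{propupper}
$t(G)\leq T$.
\end{proposition}

\begin{proof}
Consider a composite of $T+1$ $G$-ghosts starting at an indecomposable object $Fx$. Ghosts form an ideal, so we may decompose all the objects and assume that they are indecomposable. We apply Proposition \ref{proptransfer} i) to the first ghost at the vertex $x$, then to the second ghost at each vertex which has been reached, and so on. This writes the composite as a sum of images under $F$ of composites of $T+1$ $J$-ghosts in $\cM$.

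By Theorem \ref{thmghost}, a nonzero $J$-ghost has length at least $h-h_J$. Since $(T+1)(h-h_J)>h-2$, all these composites are zero. Lemma \ref{lemmaghost} ii) gives $Fx\in\langle G\rangle_{T+1}$.
\end{proof}

\subsection{The Lower Bound}

The ghosts $\gamma_x$ restrict the growth of the sets $J_m$.

\begin{lemma}\label{lemmaobstruction}
Let $x$ have type $i\notin J$, let $L$ be the component of $\Delta\setminus J$ containing $i$, and let $m\geq 1$. If $i\in J_{m+1}$, then $\gamma_x\in[J_m]$. In particular, there is $j\in J_m$ with
\begin{align}\label{eqdist}
\dist(i,j)+\dist(j,i^\circ)\leq h-h(L).
\end{align}
\end{lemma}

\begin{proof}
By Proposition \ref{proptransfer} i), $F(\gamma_x)$ is a $G$-ghost. It factors through an object of $\langle G\rangle_m$ by Lemma \ref{lemmaghost} i). Hence $\gamma_x\in[J_m]$ by Proposition \ref{proptransfer} ii). As $\gamma_x\neq 0$, some path from $x$ to $x^\circ$ passes through a vertex of type $j\in J_m$. This path projects to a walk of length $h-h(L)$ from $i$ through $j$ to $i^\circ$.
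\end{proof}

Since $J$ is proper, we have $t(G)\geq 1$. So only the case $T\geq 2$ needs an argument, and we list the possibilities.

\begin{lemma}\label{lemmacases}
Let $T\geq 2$, and let $L$ be a component of $\Delta\setminus J$ with $h(L)=h_J$. Then one of the following holds.
\begin{enumerate}[label=\arabic*)]
\item $\Delta=A_n$ and $L=\{s+1,\ldots,n-s\}$ with $s\geq 1$. Here $h-h(L)=2s$.
\item $\Delta=D_n$ and $L=\{s+1,\ldots,n\}$ with $1\leq s\leq n-3$. Here $h-h(L)=2s$.
\item $\Delta=D_n$ with $n$ even, and $J=\{n\}$ or $J=\{n-1\}$. Here $h-h(L)=n-2$.
\item $\Delta=E_7$ and $J=\{7\}$. Here $L$ has type $E_6$ and $h-h(L)=6$.
\item $\Delta=E_7$ and $J=\{1\}$. Here $L$ has type $D_6$ and $h-h(L)=8$.
\item $\Delta=E_8$ and $J=\{8\}$. Here $L$ has type $E_7$ and $h-h(L)=12$.
\end{enumerate}
In the cases 3)--6) we have $T=2$.
\end{lemma}

\begin{proof}
The inequality $T\geq 2$ is equivalent to $h(L)\geq h/2+1$.

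For $A_n$ it says that $L$ has more than $n/2$ vertices. Then $L$ meets the component $\nu(L)$, so $L=\nu(L)$. This is case 1).

For $D_n$ it says that $h(L)\geq n$. If $L$ contains both $n-1$ and $n$, we are in case 2). Otherwise $L$ is a path with at least $n-1$ vertices, so $J$ is $\{n\}$ or $\{n-1\}$. These sets are stable under $\nu$ only for even $n$.

For $E_6$ we need $h(L)\geq 7$, so $L$ has type $D_5$ and $J$ is $\{1\}$ or $\{6\}$. Neither set is stable under $\nu$. For $E_7$ we need $h(L)\geq 10$, which leaves the subdiagrams $E_6$ and $D_6$. For $E_8$ we need $h(L)\geq 16$, which leaves $E_7$.

The values of $T$ in the cases 3)--6) are $\lfloor(2n-4)/(n-2)\rfloor$, $\lfloor 16/6\rfloor$, $\lfloor 16/8\rfloor$ and $\lfloor 28/12\rfloor$.
\end{proof}

\begin{proposition}\label{propseries}
In the cases 1) and 2) of Lemma \ref{lemmacases} we have $t(G)\geq T$.
\end{proposition}

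\begin{proof}
For $i\in L$, let $\delta(i)$ be the distance from $i$ to $J$. In case 1), both $\nu$ and $\nu_L$ act on $L$ by reflection, so $i^\circ=i$. In case 2), the map $i\mapsto i^\circ$ is the identity or exchanges $n-1$ and $n$. In both cases $i^\circ\in L$ and $\delta(i^\circ)=\delta(i)$.

We claim that
\begin{align}\label{eqclaim}
\delta(i)\leq ms\qquad\text{for all } m\geq 0 \text{ and all } i\in L\cap J_{m+1}.
\end{align}
For $m=0$ the set $L\cap J_1$ is empty. Let $m\geq 1$ and $i\in L\cap J_{m+1}$. By \eqref{eqdist} there are $j\in J_m$ and $i'\in\{i,i^\circ\}$ with $\dist(i',j)\leq s$. If $j\notin L$, then the path from $i'$ to $j$ meets $J$, so $\delta(i')\leq s$. If $j\in L$, then induction gives
\begin{align*}
\delta(i')\leq s+\delta(j)\leq s+(m-1)s.
\end{align*}
As $\delta(i)=\delta(i')$, the claim follows.

Now take $m=t(G)$, so that $L\subseteq J_{m+1}$. In case 1) the maximum of $\delta$ is $\lceil n/2\rceil-s$. Thus \eqref{eqclaim} gives $(m+1)s\geq\lceil n/2\rceil$, and
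\begin{align*}
t(G)\geq\left\lceil\frac{n}{2s}\right\rceil-1=\left\lfloor\frac{n-1}{2s}\right\rfloor=T .
\end{align*}
In case 2) the maximum of $\delta$ is $n-1-s$. Thus $(m+1)s\geq n-1$, and
\begin{align*}
t(G)\geq\left\lceil\frac{n-1}{s}\right\rceil-1=\left\lfloor\frac{2n-4}{2s}\right\rfloor=T .
\end{align*}
\end{proof}

\begin{proposition}\label{propexceptional}
In the cases 3)--6) of Lemma \ref{lemmacases} we have $t(G)\geq 2$.
\end{proposition}

\begin{proof}
It is enough to find a vertex $i\notin J_2$. In each of these cases $J=J_1$ consists of one vertex $j$, and $\nu$ is trivial, so $i^\circ=\nu_L(i)$. In case 3) we may assume $j=n$ by symmetry. For the cases 3), 4) and 5) we choose $i$ as follows.
\begin{align*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\Delta & j & i & i^\circ & \dist(i,j)+\dist(j,i^\circ) & h-h(L)\\ \hline
D_n & n & 1 & n-1 & (n-2)+2 & n-2\\
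E_7 & 7 & 2 & 2 & 4+4 & 6\\
E_7 & 1 & 7 & 7 & 5+5 & 8
\end{array}
\end{align*}
The inequality \eqref{eqdist} fails in every row, so $i\notin J_2$ by Lemma \ref{lemmaobstruction}.

In case 6) we take $i=2$, so that $i^\circ=2$ and $\gamma_x$ has length $12$. Suppose that $2\in J_2$. By Lemma \ref{lemmaobstruction} there is a nonzero composite $x\to c\to x^\circ$ with $c$ of type $8$. We have $\dist(2,8)=5$ and $\Delta$ is bipartite, so the lengths of the two factors are odd and at least $5$. Their sum is $12$, so one of them has length $7$.

The recursion in Remark \ref{remarkmesh}, started at type $8$, gives
\begin{gather*}
v_0=[8],\quad v_1=[7],\quad v_2=[6],\quad v_3=[5],\quad v_4=[4],\\
v_5=[2]+[3],\quad v_6=[1]+[4],\quad v_7=[3]+[5].
\end{gather*}
The type $2$ does not occur in $v_7$. So there is no nonzero morphism of length $7$ between vertices of types $2$ and $8$, in either direction. This contradiction shows that $2\notin J_2$.
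\end{proof}

\begin{proof}[Proof of Theorem \ref{thmformula}]
Proposition \ref{propupper} gives $t(G)\leq T$. The opposite inequality is clear if $T=1$. For $T\geq 2$ it follows from Lemma \ref{lemmacases} and Propositions \ref{propseries} and \ref{propexceptional}.
\end{proof}

\section{Orlov Spectrum}\label{sectionspectrum}

It remains to decide which sets $J$ occur.

\begin{lemma}\label{lemmarealize}
A nonempty set $J$ of vertices of $\Delta$ has the form $J(G)$ if and only if it is stable under $\nu$ and under $\Pi$.
\end{lemma}

\begin{proof}
Necessity was shown in Definition \ref{defJ} and Lemma \ref{lemmacover}. Conversely, let $G$ be the sum of the finitely many objects $Fx$ with $x$ of type in $J$. The set of these objects is stable under $\tau$, and it is stable under $\Ss$ by Lemma \ref{lemmacover}. So it is stable under $\Sigma=\tau^{-1}\Ss$. Since $J$ is stable under $\Pi$, no vertex of another type is sent to one of these objects. Hence $J(G)=J$.
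\end{proof}

The Calabi--Yau property rules out triality.

\begin{lemma}\label{lemmatriality}
If $\Delta=D_4$, then $\Pi$ fixes one of the three end vertices of $\Delta$.
\end{lemma}

\begin{proof}
The automorphism group of $\Zz D_4$ is $\langle\tau\rangle\times\mathfrak S_3$, and $\mathfrak S_3$ fixes the vertices of central type. As $\Pi$ acts freely, it meets $\mathfrak S_3$ trivially. So $\Pi$ is cyclic, generated by an element $\tau^r\sigma$ with $\sigma\in\mathfrak S_3$. We must show that $\sigma$ does not have order three.

Here $Sx=\tau^{-2}x$, so $\Sigma Fx\cong F(\tau^{-3}x)$ by Lemma \ref{lemmacover}. Let $\tau\cong\Sigma^p$ on $\cT$, and let $x$ have the type of an end vertex. Then $F(\tau x)\cong F(\tau^{-3p}x)$, so
\begin{align*}
\tau^{1+3p}x=(\tau^r\sigma)^q x
\end{align*}
for some integer $q$. If $\sigma$ has order three, then comparing types gives $3\mid q$, and comparing degrees gives $1+3p=rq$. This is impossible.
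\end{proof}

\subsection{Proofs of Theorems \ref{thmcy} and \ref{thmsing}}

\begin{proof}[Proof of Theorem \ref{thmcy}]
The value $0$ lies in both sets. The value $1$ lies in $\mathsf O(\Delta)$ unless $\Delta$ is $A_1$ or $A_2$, and these two diagrams have no proper nonempty subset stable under $\nu$. By Theorem \ref{thmformula} and Lemma \ref{lemmacases}, the possible generation times greater than one are the following:
\begin{itemize}
\item for $A_n$, numbers of the form $\lfloor (n-1)/2s\rfloor=\lfloor u(\Delta)/s\rfloor$;
\item for $D_n$, numbers of the form $\lfloor(n-2)/s\rfloor$, and the number $2$ if $n$ is even, which is of this form with $s=(n-2)/2$;
\item for $E_6$ none, and for $E_7$ and $E_8$ the number $2$.
\end{itemize}
Therefore $\OSpec(\cT)\subseteq\mathsf O(\Delta)$.

For the converse we apply Lemma \ref{lemmarealize} and Theorem \ref{thmformula} to the following sets.
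\begin{itemize}
\item For $A_n$ and $1\leq s\leq u(\Delta)$, take $J=\{1,\ldots,s\}\cup\{n+1-s,\ldots,n\}$. Then $h-h_J=2s$, and the generation time is $\lfloor(n-1)/2s\rfloor$.
\item For $D_n$ and $1\leq s\leq n-2$, take $J=\{1,\ldots,s\}$. If $n=4$, we first use Lemma \ref{lemmatriality} to number the vertices so that $\Pi$ fixes $1$. Then $h-h_J=2s$, and the generation time is $\lfloor(n-2)/s\rfloor$.
\item For $E_6$, $E_7$ and $E_8$, the set $J=\{4\}$ has $h_J\leq 5$ and gives generation time $1$. For $E_n$ with $n=7,8$, the set $J=\{n\}$ gives generation time $2$.
\end{itemize}
All these sets are stable under $\nu$ and $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsing}]
Let $d=\dim R$. For $d\geq 1$ we have
\begin{align*}
R=\Kk[[x,y,z_2,\ldots,z_d]]/(g+z_2^2+\cdots+z_d^2),
\end{align*}
where $g$ is $x^{n+1}+y^2$, $x^{n-1}+xy^2$, $x^4+y^3$, $x^3y+y^3$ or $x^5+y^3$ for the types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$ respectively. For $d=0$ there are only the rings $\Kk[x]/(x^{n+1})$, of type $A_n$.

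The category $\Dsg(R)$ is the stable category of maximal Cohen--Macaulay modules. It is Hom-finite and Krull--Schmidt, it has finitely many indecomposables, and its Serre functor is $\Sigma^{d-1}$. By Kn\"orrer periodicity it depends only on the type and on the parity of $d$. We refer to \cite{kno} and \cite{yos} for these facts. Its Auslander--Reiten quiver was determined in \cite{aus} for $d=2$ and in \cite{dw} for $d=1$; see also \cite[Chapters 9--12]{yos}. This quiver is connected as a translation quiver. Its tree class is the type of $R$, with two exceptions, both for odd $d$:
\begin{itemize}
\item type $A_{2m-1}$ with $m\geq 2$ has tree class $D_{m+1}$;
\item type $D_{2m+1}$ has tree class $A_{4m-1}$.
\end{itemize}
By \eqref{defu} we have
\begin{align*}
u(A_{2m-1})=m-1=u(D_{m+1}),\qquad u(D_{2m+1})=2m-1=u(A_{4m-1}).
\end{align*}
So the result follows from Theorem \ref{thmcy} in all cases.
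\end{proof}

\subsection{Further Consequences}

\begin{corollary}\label{corgaps}
The ultimate dimension of a simple singularity of type $\Delta$ is $u(\Delta)$. Its Orlov spectrum is an interval of integers exactly for $A_n$ with $n\leq 6$, and for $D_4$, $E_6$, $E_7$, $E_8$.
\end{corollary}

\begin{proof}
For $u=u(\Delta)\geq 1$, the two largest elements of $\mathsf O(\Delta)$ are $u$ and $\lfloor u/2\rfloor$. So this set is an interval if and only if $u\leq 2$.
\end{proof}

\begin{corollary}\label{coralgebras}
The following categories have Orlov spectrum $\mathsf O(\Delta)$:
\begin{enumerate}[label=\roman*)]
\item the stable module category of a connected, non-semisimple, representation-finite symmetric $\Kk$-algebra of tree class $\Delta$;
\item the $m$-cluster category $D^b(\Kk Q)/\tau^{-1}\Sigma^m$ of a quiver $Q$ of Dynkin type $\Delta$, for every $m\geq 1$.
\end{enumerate}
\end{corollary}

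\begin{proof}
In i) the Serre functor is $\Sigma^{-1}$, and the Auslander--Reiten quiver is of the form $\Zz\Delta/\Pi$ by \cite{rie}. In ii) the category is triangulated with Serre functor $\Sigma^{m+1}$ by \cite{kel}, and its Auslander--Reiten quiver is a finite quotient of $\Zz\Delta$. So Theorem \ref{thmcy} applies.
\end{proof}

\begin{remark}
The Calabi--Yau property is what makes $\langle G\rangle_1$ a union of $\tau$-orbits. Without it there are further generators, and we make no claim about their generation times.
\end{remark}

\begin{remark}
There is a related computation in Coxeter groups. X.~He \cite{he} determined the products, in the $0$-Hecke monoid, of the elements $w_0^Kw_0$, where $w_0^K$ is the longest element of a parabolic subgroup. Such elements correspond to ghost ideals under the usual dictionary between the Weyl group and ideals of the preprojective algebra. Our proofs use neither this dictionary nor his results.
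\end{remark}

\section{Appendix}\label{sectionappendix}

Theorem \ref{thmformula} gives the generation time of each individual object, so it contains more information than the spectrum. We list some cases.

\begin{example}
For $\Kk[x]/(x^n)$ the tree class is $A_{n-1}$. Since
\begin{align*}
\left\lfloor\frac{n-2}{2s}\right\rfloor=\left\lceil\frac{\lfloor n/2\rfloor}{s}\right\rceil-1,
\end{align*}
we recover \eqref{eqbfk}. More generally, a block of a finite group with nontrivial cyclic defect group of order $q$ has tree class $A_{q-1}$. The Orlov spectrum of its stable category is therefore $\{\lfloor(q-2)/2s\rfloor\mid s\geq 1\}$, for every Brauer tree.
\end{example}

\begin{example}
Let $R$ be a Kleinian singularity. The indecomposable objects $M_i$ of $\Dsg(R)$ are indexed by the vertices of $\Delta$, and $J(M_i)=\{i,\nu(i)\}$.
\begin{itemize}
\item For $D_n$ we have $t(M_i)=\lfloor(n-2)/i\rfloor$ if $i\leq n-2$. The objects $M_{n-1}$ and $M_n$ have generation time $2$ if $n$ is even, and $1$ if $n$ is odd.
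\item For $E_6$ every $M_i$ has generation time $1$.
\item For $E_7$ we have $t(M_1)=t(M_7)=2$, and the other five objects have generation time $1$.
\item For $E_8$ we have $t(M_8)=2$, and the other seven objects have generation time $1$.
\end{itemize}
\end{example}

\begin{example}
The spectra of the first simple singularities of types $D$ and $E$ are as follows, in every positive dimension.
\begin{align*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l@{\qquad\qquad}c|l}
D_4 & \{0,1,2\} & D_9 & \{0,1,2,3,7\}\\
D_5 & \{0,1,3\} & D_{10} & \{0,1,2,4,8\}\\
D_6 & \{0,1,2,4\} & E_6 & \{0,1\}\\
D_7 & \{0,1,2,5\} & E_7 & \{0,1,2\}\\
D_8 & \{0,1,2,3,6\} & E_8 & \{0,1,2\}
\end{array}
\end{align*}
\end{example}

\end{document}
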